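\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cT}{\mathcal{T}}

\title{The logarithmic factor in embeddings of finite metrics into $\ell_\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\dim(n,D)$ be the least $m$ such that every metric space on $n$ points embeds into $\ell_\infty^m$ with distortion $D$. In 1996 Matou\v{s}ek proved that $\dim(n,2k-1)=O(kn^{1/k}\log n)$, and that this is tight up to the factor $\log n$ for $k=2,3,5$. We show that the logarithmic factor can be reduced for every fixed $k$, and that it cannot be removed in any of these three cases. For distortion $3$ we find its correct exponent: for every fixed $3\le D<5$, the function $\dim(n,D)$ is $O(\sqrt{n\log n})$ and $\Omega(\sqrt{n\log n}/\log\log n)$. The lower bound uses subsets of projective planes and a concentration inequality which holds after a change of measure.
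\end{abstract}

\section{Introduction}

An embedding of a metric space $(X,d)$ into $\ell_\infty^m$ with {\it distortion} $D$ is a map $f:X\to\mathbb{R}^m$ such that $d(x,y)\le\|f(x)-f(y)\|_\infty\le D\,d(x,y)$ for all $x,y\in X$. Fr\'echet observed that every metric space on $n$ points embeds isometrically into $\ell_\infty^n$. A basic problem in the theory of finite metric spaces asks how many coordinates can be saved if some distortion is allowed.

\begin{definition}
Let $\dim(n,D)$ be the least $m$ such that every metric space on $n$ points embeds into $\ell_\infty^m$ with distortion $D$.
\end{definition}

Johnson, Lindenstrauss, and Schechtman \cite{JLS} showed that dimension $n^{O(1/D)}$ suffices for fixed $D$ if the norm may depend on the metric space, and Matou\v{s}ek \cite{Ma92} obtained such a bound for $\ell_\infty$ itself. In 1996 he proved the following estimates \cite{Ma96} (see also \cite[Chapter 15]{Ma02}). For every positive integer $k$,
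\begin{equation}\label{eq:mat}
\dim(n,2k-1)=O(kn^{1/k}\log n).
\end{equation}
In the other direction, counting the subgraphs of a dense graph of girth $2k+2$ gives $\dim(n,D)=\Omega(n^{1/k})$ for fixed $D<2k+1$ and $k\in\{1,2,3,5\}$. Thus $\dim(n,D)=\Theta(n)$ for $D<3$. In the next range, $3\le D<5$, these results place $\dim(n,D)$ between $\sqrt n$ and $\sqrt n\log n$.

Abraham, Bartal, and Neiman \cite{ABN} later reduced the dimension to $O(\log n)$ for distortion $O(\log n)$. Prioritized versions of \eqref{eq:mat} were studied by Elkin and Neiman \cite{EN} and by Filtser, Gottlieb, and Krauthgamer \cite{FGK}. For constant distortion, to our knowledge, the logarithmic gap has not been narrowed, and it was not known whether any logarithmic factor is needed. Our main result shows that neither of Matou\v{s}ek's bounds is tight, and determines $\dim(n,D)$ for $3\le D<5$ up to a factor of order $\log\log n$.

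\begin{theorem}\label{thm:main}
For every $3\le D<5$ there are positive constants $c$ and $C$ such that, for all large $n$,
$$c\,\frac{\sqrt{n\log n}}{\log\log n}\le \dim(n,D)\le C\sqrt{n\log n}.$$
In particular, $\dim(n,D)=\sqrt n\,(\log n)^{1/2+o(1)}$.
\end{theorem}

This is the case $k=2$ of the next two theorems. The first improves \eqref{eq:mat} for every fixed $k$, with no loss in the distortion.

\begin{theorem}\label{thm:upper}
There is an absolute constant $C$ such that $\dim(n,2k-1)\le Ckn^{1/k}(\log n)^{1-1/k}$ for all $k,n\ge2$.
\end{theorem}

\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ such that, for $k\in\{2,3,5\}$, $1\le D<2k+1$, and all large $n$,
$$\dim(n,D)\ge c\,(2k+1-D)\left(\frac{n\log n}{(\log\log n)^2}\right)^{1/k}.$$
\end{theorem}

The proof of Theorem \ref{thm:upper} is short. It combines Matou\v{s}ek's argument with repeated sampling of landmarks, a device used by Thorup and Zwick for routing \cite{TZ01}. The factor $(\log n)^{1-1/k}$ also occurs in their distance labels \cite{TZ05}, which are not embeddings.

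Most of the paper is devoted to Theorem \ref{thm:lower}. Like Matou\v{s}ek, we start with the metric of a random subgraph of a graph of large girth. We then show that one can keep only a $(\log n)^{-1+o(1)}$ fraction of the points and still have a lower bound of the same order on the dimension. Passing to a random subset of a finite geometry is familiar from Ramsey theory (see Mubayi and Verstra\"ete \cite{MV}). The difficulty here is that there are far more embeddings than subsets, so a union bound over embeddings is not available.

The next section contains the proof of Theorem \ref{thm:upper}. In Section \ref{sec:reduction} we reduce Theorem \ref{thm:lower} to a covering problem. Section \ref{sec:conc} provides two concentration inequalities, which we use in Section \ref{sec:cover} to solve this problem. We finish with some open questions. Logarithms and entropies are natural, and the numerical constants are chosen for convenience.

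\section{Embedding with fewer coordinates}

For a nonempty subset $A$ of a metric space $(X,d)$, the function $x\mapsto d(x,A)$ is $1$-Lipschitz on $X$. Say that $A$ {\it separates} $x$ and $y$ if $|d(x,A)-d(y,A)|\ge d(x,y)/(2k-1)$. If every pair is separated by one of $m$ sets $A$, then the $m$ functions $(2k-1)d(\cdot,A)$ form an embedding with distortion $2k-1$.

\begin{lemma}\label{lem:round}
Let $Y\subset X$ have size $w\ge2$. There are a set $Y'\subset Y$ with $|Y'|\le e^{-k}w$ and a family of $O(kw^{1/k}(\log w)^{1-1/k})$ sets such that any two distinct points $x\in Y\setminus Y'$ and $y\in Y$ are separated by a member of the family.
\end{lemma}

\begin{proof}
All balls are closed and are taken in $Y$. Let $s=(w/\log w)^{1/k}>1$, so that
$$s\log w=w/s^{k-1}=w^{1/k}(\log w)^{1-1/k}.$$
For $x\in Y$, let $S_x$ be the smallest ball about $x$ with more than $s^{k-1}$ points, if there is one. Choose $\lceil kw/s^{k-1}\rceil$ independent uniform points of $Y$, called landmarks, and let $Y'$ be the set of $x$ for which $S_x$ exists and contains no landmark. Each point lies in $Y'$ with probability at most $e^{-k}$, so we can fix the landmarks with $|Y'|\le e^{-k}w$.

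Our family contains every landmark as a singleton. For each $1\le j\le k-1$, we also choose $\lceil18s\log w\rceil$ independent random subsets of $Y$, each containing every point independently with probability $1/(2s^j)$, and we add the nonempty ones to the family.

Let $x\in Y\setminus Y'$ and $y\in Y$ be distinct, and let $\delta=d(x,y)/(2k-1)$. If the ball of radius $(k-1)\delta$ about $x$ has more than $s^{k-1}$ points, then it contains a landmark $z$, and $d(y,z)-d(x,z)\ge\delta$.

Otherwise, for $0\le j\le k-1$ let $B_j$ be the ball of radius $j\delta$ centered at $x$ if $k-1-j$ is even, and at $y$ if it is odd. Since $|B_{k-1}|\le s^{k-1}$, there is a least $j\ge1$ with $|B_j|\le s^j$. Then $|B_{j-1}|\ge s^{j-1}$, and the balls $B_{j-1}$ and $B_j$ are disjoint. A random set of density $1/(2s^j)$ meets $B_{j-1}$ and misses $B_j$ with probability at least $\frac12(1-e^{-1/(2s)})\ge\frac1{6s}$, and in that case it separates $x$ and $y$. The probability that no set separates them is therefore at most $w^{-3}$. A union bound over the pairs completes the proof.
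\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:upper}:} Apply Lemma \ref{lem:round} to $Y_0=X$, then to $Y_1=Y_0'$, and so on, until at most one point remains. A pair of points is separated in the last round $i$ in which both belong to $Y_i$. As $|Y_i|^{1/k}\le e^{-i}n^{1/k}$, the total number of sets is $O(kn^{1/k}(\log n)^{1-1/k})$. \qed

\section{From embeddings to rectangle covers}\label{sec:reduction}

Fix $k\in\{2,3,5\}$ and a large prime $r$, and put $q=r+1$. Let $\Gamma$ be the incidence graph of a projective plane, a generalized quadrangle, or a generalized hexagon of order $(r,r)$, according as $k=2$, $3$, or $5$. We use the following standard facts (see \cite{Be} and \cite[Section 6.5]{BCN}). The graph $\Gamma$ is bipartite and $q$-regular, and has girth $2k+2$. Its classes $V_1,V_2$ have size $N=1+r+\dots+r^k$, so $q^2/2\le N\le q^k$. Apart from the simple eigenvalues $\pm q$, all its eigenvalues have absolute value at most $\sqrt{3r}$.

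Let $V=V_1\cup V_2$. For a set $H$ of edges, $H(y)$ denotes the neighborhood of $y$ in $H$. For $\alpha:V\to\mathbb{R}$ we write $\alpha(A)=\sum_{v\in A}\alpha(v)$, and $\|\alpha\|$ is the Euclidean norm. A {\it rectangle} is a pair $(A,B)$ with $A\subset V_1$ and $B\subset V_2$. It {\it covers} the edges between its two {\it sides} $A$ and $B$, and it is {\it $G$-free} if it covers no edge of $G$.

\begin{lemma}\label{lem:host}
There is an absolute constant $K\ge1$ such that, for large $q$, the edges of $\Gamma$ can be partitioned into sets $F,G_1,G_2$ with the following properties, where $G=G_1\cup G_2$.\\
(a) If $H\in\{F,G_1,G_2\}$ and $\alpha$ is supported on one class, then, summing over $y$ in the other class,
$$\sum_y\Big(\alpha(H(y))-\frac{q}{3N}\alpha(V)\Big)^2\le K^2q\|\alpha\|^2.$$
(b) Every $G$-free rectangle $(A,B)$ covers at most $3(|A|+|B|)\log N$ edges of $F$.
\end{lemma}

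\begin{proof}
Put each edge into one of the three sets independently and uniformly. Let $M$ and $M_H$ be the bipartite adjacency matrices of $\Gamma$ and $H$, and let $\mathbf J$ be the all-ones matrix. The eigenvalue bound gives $\|M-\frac qN\mathbf J\|\le\sqrt{3q}$ in operator norm. By a theorem of Bandeira and van Handel \cite[Corollary 3.3]{BvH}, an $N\times N$ matrix with independent centered entries of absolute value at most $1$, supported on a fixed set with at most $q$ positions in each row and column, has expected norm $O(\sqrt q+\sqrt{\log N})$. This applies to $M_H-M/3$. By Markov's inequality, (a) holds with probability at least $1/2$ if $K$ is large enough.

A rectangle $(A,B)$ covering more than $3(|A|+|B|)\log N$ edges of $\Gamma$ is $G$-free with probability at most $N^{-3(|A|+|B|)}$. Hence (b) fails with probability at most $\sum_{a,b\ge1}N^{-2(a+b)}=o(1)$.
\end{proof}

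Fix such a partition. If $\alpha$ and $\beta$ are supported on different classes, then (a) and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:mix}
\Big|\sum_y\beta(y)\alpha(H(y))-\frac q{3N}\alpha(V)\beta(V)\Big|\le K\sqrt q\,\|\alpha\|\|\beta\|.
\end{equation}
Let
$$L=\log q\qquad\text{and}\qquad p=\frac1N\left\lceil\frac{10^5(\log L)^2}{L}\,N\right\rceil.$$

\begin{theorem}\label{thm:cover}
There is an absolute constant $\epsilon>0$ such that, for large $q$, some set $U\subset V$ with $pN$ vertices in each class has the following property. Every cover of the edges of $F$ inside $U$ by $G$-free rectangles uses more than $\epsilon q$ rectangles.
\end{theorem}

We prove this in Section \ref{sec:cover}. Let us first deduce the lower bound on the dimension.

\medskip
\noindent{\bf Proof of Theorem \ref{thm:lower}:} By Bertrand's postulate, we can choose $q$ of order $(n\log n/(\log\log n)^2)^{1/k}$ with $q-1$ prime and $2pN\le n$. Let $U$ be as in Theorem \ref{thm:cover}, and let $g=2k+1$. Give $U$ the metric $\min(d_G,g)$, where $d_G$ is the distance in the graph $(V,G)$. The ends of an edge of $G$ are at distance $1$. Since $\Gamma$ has girth $g+1$, the ends of an edge of $F$ are at distance $g$.

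Consider an embedding of $U$ into $\ell_\infty^m$ with distortion $D$. After a translation, every coordinate $f$ takes values in $[0,g^2]$. Let $\delta=(g-D)/2$. For each coordinate $f$ and each integer multiple $a$ of $\delta$ in $[0,g^2+\delta]$, no edge of $G$ joins $\{f\le a\}$ to $\{f>a+D\}$. These two sets therefore give two $G$-free rectangles.

If $xy$ is an edge of $F$ inside $U$, then, possibly after swapping $x$ and $y$, some coordinate satisfies $f(y)\ge f(x)+g$. Taking $a\in[f(x),f(x)+\delta)$, we see that $xy$ is covered by one of our rectangles. There are $O(m/(g-D))$ rectangles, so $m=\Omega((g-D)q)$. Since $|U|\le n$ and $\dim(n,D)$ is nondecreasing in $n$, the theorem follows. \qed

\section{Two concentration inequalities}\label{sec:conc}

A real random variable $Z$ has {\it variance proxy} $s$ if $\E e^{u(Z-\E Z)}\le e^{su^2/2}$ for all real $u$. By Hoeffding's lemma, a variable with $|Z|\le b$ has variance proxy $b^2$. We will use the standard fact that if $Z_1,\dots,Z_M$ all have variance proxy $s$, then, whatever their joint distribution,
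\begin{equation}\label{eq:max}
\E\max_t|Z_t-\E Z_t|\le\sqrt{2s\log(2M)}.
\end{equation}

Our first lemma is a weighted form of the bound for read-$k$ families of Gavinsky, Lovett, Saks, and Srinivasan \cite{GLSS}.

\begin{lemma}\label{lem:read}
Let $Z=\sum_\ell a_\ell Z_\ell$, where the weights $a_\ell\ge0$ have sum at most $A$, and each $Z_\ell$ is a function of finitely many independent coins with $|Z_\ell|\le b$. Suppose that for each coin, the terms depending on it have total weight at most $A'$. Then $Z$ has variance proxy $AA'b^2$.
\end{lemma}

\begin{proof}
Finner's inequality \cite{Fi} states that $\E\prod f_\ell^{c_\ell}\le\prod(\E f_\ell)^{c_\ell}$ for nonnegative functions $f_\ell$ of independent variables, provided that for each variable the exponents $c_\ell\ge0$ of the functions depending on it have sum at most $1$. Take $f_\ell=\exp(uA'(Z_\ell-\E Z_\ell))$ and $c_\ell=a_\ell/A'$, and apply Hoeffding's lemma to each factor.
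\end{proof}

The second lemma is our main tool. Think of $T$ as a noisy observation of an unknown object $U$. The lemma gives a distribution on $U$ under which every statistic that can be estimated from $T$ is nearly constant. The entropy lost is at most twice that of $T$. Its purpose is similar to that of the conditioning argument of Raghavendra and Tan \cite{RT} and of the low-complexity method of Chatterjee and Dembo \cite{CD}. Inequality \eqref{eq:hyper} below is a dual form of a strong data processing inequality, as studied by Ahlswede and G\'acs \cite{AG}.

\begin{lemma}\label{lem:measure}
Let $\cU$ and $\cT$ be finite nonempty sets, and for each $U\in\cU$ let $P_U$ be a probability distribution on $\cT$. Let $h_0$ be the entropy of $|\cU|^{-1}\sum_UP_U$. There is a probability distribution $\mu$ on $\cU$ with the following properties.\\
(a) $\mu(U)\le e^{2h_0}/|\cU|$ for every $U$.\\
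(b) For every $s$, every function $\psi:\cT\to\mathbb{R}$ which has variance proxy $s$ under each $P_U$ has variance proxy $2s$ under $\sum_U\mu(U)P_U$.
\end{lemma}

\begin{proof}
For a probability distribution $Q$ on $\cT$, let
$$\Phi(Q)=\sum_{U\in\cU}\ \prod_{t\in\cT}Q(t)^{2P_U(t)},$$
where $0^0=1$. This function is continuous. Let $Q$ maximize it, and define
$$\mu(U)=\Phi(Q)^{-1}\prod_tQ(t)^{2P_U(t)}.$$
Evaluating $\Phi$ at $|\cU|^{-1}\sum_UP_U$ and using Jensen's inequality, we get $\Phi(Q)\ge|\cU|e^{-2h_0}$. This proves (a).

Let $U$ have distribution $\mu$ and, given $U$, let $T$ have distribution $P_U$. For any $\psi:\cT\to\mathbb{R}$, put $\phi(U)=\E[\psi(T)\mid U]$. Comparing $Q$ with the distribution proportional to $Qe^{u\psi}$ gives
\begin{equation}\label{eq:hyper}
\E e^{2u\phi(U)}\le\Big(\sum_tQ(t)e^{u\psi(t)}\Big)^2\qquad\text{for all real }u.
\end{equation}
The two sides are equal at $u=0$, and hence so are their derivatives. That is, $\E\psi(T)=\sum_tQ(t)\psi(t)$ for every $\psi$, so $Q$ is the distribution of $T$.

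Now let $\psi$ be as in (b), and put $\kappa(u)=\log\E e^{u\phi(U)}$. Conditioning on $U$ gives
\begin{equation}\label{eq:cond}
\log\E e^{u\psi(T)}\le\kappa(u)+su^2/2.
\end{equation}
Together with \eqref{eq:hyper}, this yields $\kappa(2u)\le2\kappa(u)+su^2$. By iteration,
$$\kappa(u)\le2^\ell\kappa(u/2^\ell)+su^2\sum_{i=1}^\ell2^{-i-1}.$$
Letting $\ell\to\infty$, we obtain $\kappa(u)\le u\E\psi(T)+su^2/2$. Substituting this into \eqref{eq:cond} proves (b).
\end{proof}

\section{Proof of Theorem \ref{thm:cover}}\label{sec:cover}

Let $0<\epsilon<1$ be sufficiently small in terms of $K$, let $q$ be large, and put $m=\lfloor\epsilon q\rfloor$. Assume that the theorem is false. For every $U$ with $pN$ vertices in each class, fix $m$ rectangles, $G$-free and with sides contained in $U$, which cover the edges of $F$ inside $U$. We use the parameters
$$\Lambda=q^{0.01},\qquad R=q^{0.6},\qquad\eta=\Lambda^{-3},\qquad\tau=L^{-12},\qquad j=\lceil2\log L\rceil.$$
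Note that $1/L\le p=o(1)$.

The plan is as follows. We encode each cover by labels on the vertices and take a sparse random sample $T$ of these labels. Lemma \ref{lem:measure} gives a distribution on $U$ which is still spread over all of $V$. Under this distribution, we construct a statistic of $T$ whose mean is small because the rectangles form a cover, but would be large if the coordinates of $T$ were independent. We then use the concentration in Lemma \ref{lem:measure}(b) to show that the two means are close.

\subsection{Cleaning and sampling the covers}

Call a rectangle {\it wide} if both its sides have more than $\Lambda N/q$ vertices. If the $i$th rectangle is not wide, let $A_i^0$ be a side of minimum size. Otherwise let $A_i^0=\emptyset$. Given a subset $U'\subset U$, we write
$$A_i=A_i^0\cap U',\qquad\lambda_i=\frac{q|A_i|}{3N}\le\frac\Lambda3,\qquad\sigma(v)=\{i:v\in A_i\},\qquad\omega(\sigma)=\sum_{i\in\sigma}\frac1{\lambda_i}.$$
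We call $\sigma(v)$ the {\it label} of $v$. Each nonempty $A_i$ contributes $3N/q$ to $\sum_v\omega(\sigma(v))$, so
\begin{equation}\label{eq:load}
\sum_v\omega(\sigma(v))\le3\epsilon N.
\end{equation}
An edge $xy\in F$ is {\it blocked} if $A_i\cap G(y)=\emptyset$ for some $i\in\sigma(x)$, or $A_i\cap G(x)=\emptyset$ for some $i\in\sigma(y)$.

\begin{claim}\label{cl:clean}
There are sets $U'\subset U$ and $S\subset V\setminus U'$, with $|U\setminus U'|=O(N/L^2)$ and $|S|\le N/\Lambda$, such that the following hold.\\
(a) Every vertex $v$ has $|\sigma(v)|\le\Lambda^2$ and $\omega(\sigma(v))\le L^3$.\\
(b) Every $v\notin S$ has $|\Gamma(v)\cap A_i|\le R$ for all $i$.\\
(c) All but $O(qNL/\Lambda)$ edges of $F$ inside $U'$ are blocked.
\end{claim}

\begin{proof}
Let $S$ be the set of vertices with more than $R$ neighbors in some $A_i^0$. Such a vertex has more than $R/3$ neighbors in $A_i^0$ in one of $F,G_1,G_2$. By Lemma \ref{lem:host}(a), each $i$ accounts for $O(q|A_i^0|/R^2)=O(\Lambda N/R^2)$ vertices. Hence $|S|=O(q\Lambda N/R^2)\le N/\Lambda$.

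Delete from $U$ the vertices of $S$ and the vertices lying in more than $\Lambda^2$ of the sets $A_i^0$. As $\sum|A_i^0|\le\Lambda N$, there are at most $N/\Lambda$ of the latter. Next, as long as some vertex $v$ has $\omega(\sigma(v))>L^3$, delete it and recompute the numbers $\lambda_i$. Each such deletion decreases the nonnegative quantity
$$\frac{3N}q\sum_i\ \sum_{a=1}^{|A_i|}\frac1a=O(NL)$$
by $\omega(\sigma(v))$, so there are $O(N/L^2)$ deletions. The remaining set $U'$ satisfies (a) and (b).

An edge inside $U'$ which is covered by a rectangle that is not wide is blocked. By \eqref{eq:mix} with $H=G_1$, a $G$-free rectangle $(A,B)$ has $|A||B|\le9K^2N^2/q$. If it is wide, then both sides have size $O(N/\Lambda)$, and it covers $O(NL/\Lambda)$ edges by Lemma \ref{lem:host}(b). This gives (c).
\end{proof}

Fix such $U'$ and $S$ for every $U$. The set $S$, the sizes $|A_i|$, and the classes containing the sets $A_i$ can be chosen in at most $\exp(O(NL/\Lambda+qL))\le e^{\tau N}$ ways. So there is a family $\cU$ of at least $e^{-\tau N}\binom N{pN}^2$ sets $U$ for which all these data are the same. In particular, the numbers $\lambda_i$ do not depend on $U\in\cU$. We discard the indices with $\lambda_i=0$.

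Given $U\in\cU$, define a random sample $T=\big((C_v)_{v\in V},(W_v)_{v\in V}\big)$ using the following independent coins.
\begin{itemize}
\item For each $v\in U'$, set $C_v=\sigma(v)$ with probability $\eta$. Otherwise, and for all $v\notin U'$, set $C_v=*$.
\item For each pair $(i,v)$ with $v\in A_i$, put $i$ into the set $W_v$ with probability $\rho_i=\tau/\lambda_i$.
\end{itemize}
Thus $W_v\subset\sigma(v)$. By Claim \ref{cl:clean}(a), for every $v$ we have
\begin{equation}\label{eq:rho}
\sum_{i\in\sigma(v)}\rho_i\le\tau L^3<1/2.
\end{equation}

We bound the entropy of $T$ when $U$ is uniform in $\cU$. Let $h$ be the binary entropy function. Each $C_v$ has entropy at most $h(\eta)+\eta\Lambda^2\log(m+1)=O(L/\Lambda)$. There are at most $2Nm$ events $\{i\in W_v\}$, and their probabilities have sum at most $3\tau Nm/q$. By concavity, the entropies of their indicators have sum at most $2Nm\,h(3\tau/(2q))=O(\tau NL)$. Hence $\Ent(T)=O(\tau NL)$.

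{\it From now on, $U$ has the distribution $\mu$ given by Lemma \ref{lem:measure}}, applied with $P_U$ equal to the distribution of $T$ given $U$. Define
$$\pi(v)=\Prob(v\in U),\qquad\pi_v(\sigma)=\Prob(v\in U',\ \sigma(v)=\sigma),\qquad\alpha_i(v)=\Prob(v\in A_i)=\sum_{\sigma\ni i}\pi_v(\sigma).$$
Each $\alpha_i$ is supported on one class, and $q\alpha_i(V)/(3N)=\lambda_i$. Call a vertex $v$ {\it popular} if $\pi(v)>2p$.

\begin{claim}\label{cl:popular}
The sum of $\pi(v)$ over the popular vertices is $O(NL^{-10})$.
\end{claim}

\begin{proof}
By subadditivity of entropy and Lemma \ref{lem:measure}(a),
$$\sum_vh(\pi(v))\ge\Ent(U)\ge\log|\cU|-O(\tau NL)\ge2Nh(p)-O(\tau NL).$$
Since $h''\le-4$ and $\sum_v(\pi(v)-p)=0$, it follows that $\sum_v(\pi(v)-p)^2=O(\tau NL)$. A popular vertex satisfies $\pi(v)\le2(\pi(v)-p)^2/p$, and $1/p\le L$.
\end{proof}

\subsection{Most labeled edges are typical}

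Call an index $i$ {\it small} if $\lambda_i\le4j$, and {\it large} otherwise.

\begin{definition}
A vertex $y$ in the class not containing $A_i$ is typical for $i$ if\\
(i) $|\alpha_i(H(y))-\lambda_i|\le\lambda_i/10$ for each $H\in\{F,G_1,G_2\}$, and\\
(ii) in case $i$ is small, $\alpha_i(v)\le2p$ for every $v\in\Gamma(y)$.
\end{definition}

A {\it labeled edge} is a quadruple $(x,y,\sigma,\sigma')$ with $x\in V_1$ and $xy\in F$ whose {\it mass} $\pi_x(\sigma)\pi_y(\sigma')$ is positive. It is {\it typical} if $\omega(\sigma),\omega(\sigma')\le1/(8p)$, the vertex $y$ is typical for all $i\in\sigma$, and $x$ is typical for all $i\in\sigma'$. These notions depend on $\mu$, but not on the outcome of $U$.

\begin{claim}\label{cl:typical}
The typical labeled edges have total mass at least $p^2qN/4$.
\end{claim}

\begin{proof}
The set $U'$ always has $(1-o(1))pN$ vertices in each class. Applying \eqref{eq:mix} to the restrictions of $v\mapsto\Prob(v\in U')$ to the two classes, we find that the labeled edges have total mass $(1/3-o(1))p^2qN$. By Claim \ref{cl:popular}, those with a popular end have mass $O(qNL^{-10})=o(p^2qN)$. It remains to consider labeled edges with no popular end.

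By \eqref{eq:load}, at most $24\epsilon pN$ vertices have $\omega(\sigma(v))>1/(8p)$. So the condition on $\omega$ excludes mass at most $24\epsilon pN\cdot q\cdot2p=48\epsilon p^2qN$. The other conditions exclude mass at most
\begin{equation}\label{eq:atyp}
2p\sum_i\ \sum_{y\text{ not typical for }i}\alpha_i(F(y)).
\end{equation}

Let $B_i$ be the set of vertices violating (i) for the index $i$. Lemma \ref{lem:host}(a) gives $|B_i|\le300K^2q\|\alpha_i\|^2/\lambda_i^2$. By \eqref{eq:mix},
$$\sum_{y\in B_i}\alpha_i(F(y))\le\lambda_i|B_i|+K\|\alpha_i\|\sqrt{q|B_i|}\le318K^2q\,\frac{\|\alpha_i\|^2}{\lambda_i}.$$
Using $\alpha_i(v)\le\pi(v)$, and then \eqref{eq:load} and Claims \ref{cl:clean}(a) and \ref{cl:popular}, we have
$$\sum_i\frac{\|\alpha_i\|^2}{\lambda_i}\le\sum_v\pi(v)\,\E\,\omega(\sigma(v))\le2p\cdot3\epsilon N+O(NL^{-7})\le7\epsilon pN.$$
Thus violations of (i) contribute $O(K^2\epsilon p^2qN)$ to \eqref{eq:atyp}.

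If $\alpha_i(v)>2p$, then $v$ is popular. For any vertex $v$,
$$\sum_{i\text{ small}}\alpha_i(v)\le4j\,\E\,\omega(\sigma(v))\le4jL^3\pi(v).$$
By Claim \ref{cl:popular}, there are therefore $O(jNL^{-6})$ pairs $(i,v)$ with $i$ small and $\alpha_i(v)>2p$. Each pair makes $q$ vertices $y$ violate (ii), and those outside $B_i$ have $\alpha_i(F(y))\le5j$. The remaining part of \eqref{eq:atyp} is thus $O(pj^2qNL^{-6})=o(p^2qN)$. The claim follows since $\epsilon$ is small.
\end{proof}

\subsection{A statistic which detects unblocked edges}

We want to test, using only $T$, whether $A_i$ meets $G(y)$ for every $i\in\sigma(x)$. There are few small indices in the label of a typical edge, so for these we can ask to see a sampled vertex. There may be too many large indices for this, and for them we use a polynomial estimator.

Let $i$ be large and let $y$ be typical for $i$. Put $\nu=\alpha_i(G_2(y))\ge0.9\lambda_i>2j$, and define
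$$P_{i,y}(z)=\Big(1-\frac z\nu\Big)^{2j},\qquad\theta_{i,y}(\ell)=\Big(\frac{1-\rho_i}{\rho_i}\Big)^\ell\Delta^\ell P_{i,y}(0)\quad(\ell=0,1,2,\dots),$$
where $\Delta$ is the forward difference operator. Newton's formula $P(z)=\sum_\ell\binom z\ell\Delta^\ell P(0)$ shows that, for every integer $z\ge0$,
\begin{equation}\label{eq:newton}
\E\,\theta_{i,y}(\mathrm{Bin}(z,\rho_i))=(1-\rho_i)^zP_{i,y}(z).
\end{equation}
The right side is nonnegative, and it equals $1$ when $z=0$.

We have $\theta_{i,y}(\ell)=0$ for $\ell>2j$. For $\ell\le2j$, the difference $\Delta^\ell P_{i,y}(0)$ equals the $\ell$th derivative of $P_{i,y}$ at a point of $[0,\ell]\subset[0,\nu]$, so its absolute value is at most $(2j/\nu)^\ell$. Since $\rho_i\nu\ge0.9\tau$,
\begin{equation}\label{eq:theta}
|\theta_{i,y}(\ell)|\le(3j/\tau)^{2j}=q^{o(1)}.
\end{equation}

Suppose that $y$ is typical for all $i\in\sigma$. Let $I(y,\sigma)$ be the indicator of the event that every small $i\in\sigma$ belongs to $W_v$ for some $v\in G_1(y)$, and let
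$$J(y,\sigma)=\sum_{i\in\sigma\text{ large}}\theta_{i,y}\big(|\{v\in G_2(y):i\in W_v\}|\big).$$
For a typical labeled edge $e=(x,y,\sigma,\sigma')$, let
$$g_e=I(y,\sigma)\,I(x,\sigma')\,\big(1-J(y,\sigma)-J(x,\sigma')\big).$$
The four functions on the right involve the four disjoint sets $G_1(y)$, $G_1(x)$, $G_2(y)$, and $G_2(x)$. By Claim \ref{cl:clean}(a) and \eqref{eq:theta}, there is a uniform bound $|g_e|\le b$ with $b=q^{0.02+o(1)}$. Our statistic is
$$\Psi(T)=\sum_{e=(x,y,\sigma,\sigma')\text{ typical}}\mathbf 1[C_x=\sigma,\ C_y=\sigma']\,g_e.$$

\begin{claim}\label{cl:true}
$\E\Psi(T)\le Nq^{0.93+o(1)}$.
\end{claim}

\begin{proof}
Condition on $U$. An edge $xy$ of $F$ contributes only if it lies inside $U'$ and $e=(x,y,\sigma(x),\sigma(y))$ is typical. In that case it contributes $\eta^2\E[g_e\mid U]$. The four functions defining $g_e$ are conditionally independent, and by \eqref{eq:newton} every summand of the two functions $J$ has nonnegative conditional mean. Hence $\E[g_e\mid U]\le1$.

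Suppose that $xy$ is blocked, say $i\in\sigma(x)$ and $A_i\cap G(y)=\emptyset$. If $i$ is small, then $I(y,\sigma(x))=0$. If $i$ is large, then one summand of $J(y,\sigma(x))$ equals $1$. In both cases $\E[g_e\mid U]\le0$. By Claim \ref{cl:clean}(c), the mean of $\Psi(T)$ is at most $O(\eta^2qNL/\Lambda)$.
\end{proof}

Let $T'=((C'_v),(W'_v))$ be independent of $(U,T)$ and have $4N$ independent coordinates, each distributed like the corresponding coordinate of $T$.

\begin{claim}\label{cl:indep}
$\E\Psi(T')\ge Nq^{0.939}$.
\end{claim}

\begin{proof}
Fix a typical labeled edge $e=(x,y,\sigma,\sigma')$. In this proof $I$, $J$, and $g_e$ are evaluated at $T'$.

We first bound $\E I(y,\sigma)$ from below. Let $\sigma_0=\{i_1,\dots,i_t\}$ be the set of small indices in $\sigma$, in nondecreasing order of $\lambda_i$. For $\ell\le t$ we have $\ell/\lambda_{i_\ell}\le\omega(\sigma)\le1/(8p)$. Hence $2p\ell\le\lambda_{i_\ell}/4$ and $t\le j/(2p)$. Choosing vertices one at a time and using (i) and (ii), we obtain
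\begin{equation}\label{eq:greedy}
\sum_{\substack{v_1,\dots,v_t\in G_1(y)\\\text{distinct}}}\ \prod_{\ell=1}^t\alpha_{i_\ell}(v_\ell)\ge\prod_{\ell=1}^t\big(0.9\lambda_{i_\ell}-2p(\ell-1)\big)\ge\prod_{\ell=1}^t\frac{\lambda_{i_\ell}}2.
\end{equation}
For each such tuple, consider the event that $W'_{v_\ell}\cap\sigma_0=\{i_\ell\}$ for all $\ell$, and $W'_v\cap\sigma_0=\emptyset$ for all other $v\in G_1(y)$. These events are disjoint, and each implies $I(y,\sigma)=1$. By \eqref{eq:rho}, the condition at $v_\ell$ has probability at least $\rho_{i_\ell}\alpha_{i_\ell}(v_\ell)/2$. The condition on the other vertices has probability at least $1-1.1\tau t\ge1/2$. By independence and \eqref{eq:greedy},
$$\E I(y,\sigma)\ge\tfrac12(\tau/4)^t\ge\tfrac12(\tau/4)^{j/(2p)}.$$

Next let $i\in\sigma$ be large. The number of $v\in G_2(y)$ with $i\in W'_v$ is distributed as $\mathrm{Bin}(Z,\rho_i)$, where $Z$ is a sum of independent Bernoulli variables with means $\alpha_i(v)$, $v\in G_2(y)$. Let $\nu=\E Z$. Then $\E e^{u(Z-\nu)}\le e^{\nu u^2}$ for $|u|\le1$. Applying $z^{2j}\le(2j/(eu))^{2j}e^{u|z|}$ with $u=\sqrt{j/\nu}$ gives $\E(Z-\nu)^{2j}\le2(4j\nu/e)^j$. By \eqref{eq:newton}, the summand of $J(y,\sigma)$ indexed by $i$ has mean at most
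$$\E P_{i,y}(Z)\le2\Big(\frac{4j}{e\nu}\Big)^j\le2\Big(\frac{2j}{\lambda_i}\Big)^j\le\frac{8j2^{-j}}{\lambda_i}.$$
Summing over $i$, we get $\E J(y,\sigma)\le j2^{-j}/p\le jL^{1-2\log2}\le1/4$.

The same estimates hold for $(x,\sigma')$. The four functions defining $g_e$ are independent, so $\E g_e\ge\frac18(\tau/4)^{j/p}$. Since $j\le3\log L$ and $\log(4/\tau)\le13\log L$, our choice of $p$ gives $\E g_e\ge\frac18q^{-0.0004}$. Finally, the event $\{C'_x=\sigma,\ C'_y=\sigma'\}$ is independent of $g_e$, and its probability is $\eta^2=q^{-0.06}$ times the mass of $e$. The result now follows from Claim \ref{cl:typical}.
\end{proof}

\subsection{Comparison with independent coordinates}

The following claim contradicts Claims \ref{cl:true} and \ref{cl:indep}, and so completes the proof of Theorem \ref{thm:cover}.

\begin{claim}\label{cl:compare}
$|\E\Psi(T)-\E\Psi(T')|\le Nq^{0.85}$.
\end{claim}

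\begin{proof}
We use Lindeberg's replacement method. Order the $4N$ coordinates with all the $C_v$ before all the $W_v$, and replace the coordinates of $T$ by those of $T'$ one at a time. Consider the step at a coordinate $a$, which is $C_v$ or $W_v$. Call $*$ (for $C_v$) or $\emptyset$ (for $W_v$) its {\it blank} value. If $v\in S$, the coordinate is always blank and the step changes nothing. So let $v\notin S$, and by symmetry let $v\in V_1$. By Claim \ref{cl:clean}(b), for every $i$ and every $U\in\cU$,
\begin{equation}\label{eq:light}
|\Gamma(v)\cap A_i|\le R,\qquad\text{and hence}\qquad\alpha_i(\Gamma(v))\le R.
\end{equation}

For each possible value $t$ of the coordinate, define a function of $T$ by
$$\psi_t(T)=\E_{T'}\big[\Psi(T'_{<a},t,T_{>a})-\Psi(T'_{<a},\text{blank},T_{>a})\big].$$
The variable $T'_a$ is independent of $T$ and distributed like $T_a$. So the step changes the mean by
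\begin{equation}\label{eq:step}
\big|\E\psi_{T_a}(T)-\E\psi_{T'_a}(T)\big|\le\E\max_t\big|\psi_t(T)-\E\psi_t(T)\big|.
\end{equation}
Fix $t$ and $U\in\cU$. We show that $\psi_t$, as a function of the coins defining $T$, satisfies the hypothesis of Lemma \ref{lem:read} with total weight at most $q\Lambda^3$, weight at most $2R$ per coin, and terms bounded by $2b$. Observe that for $e=(x,y,\sigma,\sigma')$, the function $g_e$ depends on the coin $(i,u)$ only if
$$i\in\sigma\text{ and }u\in G(y),\qquad\text{or}\qquad i\in\sigma'\text{ and }u\in G(x).$$
Recall also that two distinct vertices have at most one common neighbor in $\Gamma$.

\medskip
\noindent{\it Case 1: the coordinate is $C_v$.} Only typical labeled edges $e=(v,y,t,\sigma')$ with $y\in F(v)$ contribute. If $C_y$ has not been replaced, then $y$ contributes at most one term, $\mathbf 1[C_y=\sigma(y)]\,g_e$ with $\sigma'=\sigma(y)$, to which we give weight $1$. If $C_y$ has been replaced, then $y$ contributes the terms $g_e$ with weights $\eta\pi_y(\sigma')$. In both cases $y$ carries weight at most $1$, so the total weight is at most $q$.

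The coin defining $C_y$ affects only the term of $y$. A coin $(i,u)$ with $u\in V_1$ affects the terms of $y$ only if $u\in G(y)$. Then $u\ne v$ and $y$ is a common neighbor of $u$ and $v$, so the affected weight is at most $1$. A coin $(i,u)$ with $u\in V_2$ affects only terms with $i\in\sigma'$. By \eqref{eq:light}, these have total weight at most $|F(v)\cap A_i|+\alpha_i(F(v))\le2R$.

\medskip
\noindent{\it Case 2: the coordinate is $W_v$.} Now all the $C_u$ have been replaced. Only typical labeled edges $e=(x,y,\sigma,\sigma')$ with $y\in G(v)$ and $\sigma\cap t\ne\emptyset$ contribute. Each gives a term of weight $\eta^2\pi_x(\sigma)\pi_y(\sigma')$. This term is an average of differences of two values of $g_e$, so it is bounded by $2b$, and it depends on no coin of the form $(i,v)$. For a fixed $y$, the sum of $\pi_x(\sigma)$ over the pairs $(x,\sigma)$ which occur is at most
$$\sum_{i\in t:\ y\text{ typical for }i}\alpha_i(F(y))\le1.1\sum_{i\in t}\lambda_i\le\Lambda^3.$$
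So each $y$ carries weight at most $\Lambda^3$, and the total weight is at most $q\Lambda^3$.

A coin $(i,u)$ with $u\in V_1\setminus\{v\}$ affects the terms of at most one $y$, and so affects weight at most $\Lambda^3\le R$. A coin $(i,u)$ with $u\in V_2$ affects only terms with $i\in\sigma'$ and $x\in F(y)\cap G(u)$. For each $y$ there is at most one such $x$ (and none if $y=u$). The affected weight is therefore at most $\sum_{y\in G(v)}\alpha_i(y)\le R$, by \eqref{eq:light}.

\medskip
In both cases, Lemma \ref{lem:read} shows that under every $P_U$ the function $\psi_t$ has variance proxy $8b^2q\Lambda^3R=q^{1.67+o(1)}$. By Lemma \ref{lem:measure}(b), it also has variance proxy $q^{1.67+o(1)}$ without conditioning on $U$. By Claim \ref{cl:clean}(a), there are $\exp(O(\Lambda^2L))$ values of $t$. Thus \eqref{eq:max} bounds the right side of \eqref{eq:step} by $q^{0.845+o(1)}$. Summing over the $4N$ steps proves the claim.
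\end{proof}

\section{Concluding remarks}

Theorem \ref{thm:main} leaves a factor of $\log\log n$ undetermined, and we conjecture that $\dim(n,D)=\Theta(\sqrt{n\log n})$ for $3\le D<5$. The loss arises in Claim \ref{cl:indep}. A label can have about $(\log L)/p$ small indices, and each costs a factor of about $\tau$. We need $\tau$ to be polylogarithmically small so that $T$ has less entropy than $U$. The conjecture would follow if Theorem \ref{thm:cover} held with $p=O(1/\log q)$.

For $k=3,5$ and $2k-1\le D<2k+1$, our bounds place the exponent of $\log n$ in $\dim(n,D)$ between $1/k$ and $1-1/k$. It would be interesting to determine it. The restriction to $k\in\{2,3,5\}$ in Theorem \ref{thm:lower} comes only from the choice of $\Gamma$. For any other fixed $k$, the proof would apply to $q$-regular bipartite graphs of girth at least $2k+2$ with $O(q^k)$ vertices and nontrivial eigenvalues $O(\sqrt q)$, should such graphs exist.

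\end{document}
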